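\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\CP{{\mathbb C}{\mathbb P}}
\def\eps{\varepsilon}
\def\SO{\operatorname{SO}}
\def\SU{\operatorname{SU}}
\def\Ham{\operatorname{Ham}}
\def\id{\operatorname{id}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{Infinitely many maximal tori in the symplectomorphism groups of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find infinitely many conjugacy classes of maximal tori in the Hamiltonian groups of generic products of four or more two-spheres, of suitable one-point blow-ups of $\CP^n$ for $n\geq4$, and of a toric six-manifold. We also determine the dimensions and ranks in which the number of classes is always finite.
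\end{abstract}

\maketitle

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. By a \emph{torus} in $\Ham(M,\omega)$ we mean the image of an effective Hamiltonian action of $(S^1)^k$. It is \emph{maximal} if no other torus contains it. Always $k\leq n$, and the action is \emph{toric} if $k=n$. We call two tori \emph{conjugate} if some symplectomorphism conjugates one to the other. Each conjugacy class is a union of Hamiltonian conjugacy classes, so all our examples also have infinitely many of the latter.

Write $S^2(a)$ for the two-sphere of area $a$. Let $\widetilde{\CP^n}(l,e)$, for $l>e>0$, be the blow-up of $\CP^n$ at a point, with moment polytope $\{x\in\R_{\geq0}^n : e\leq\sum x_i\leq l\}$. Karshon \cite{Ka} showed that $S^2(a)\times S^2(b)$, with $a\geq b$, has $\lceil a/b\rceil$ conjugacy classes of maximal tori, and that $\widetilde{\CP^2}(l,e)$ has $\lceil e/(l-e)\rceil$. Pinsonnault \cite[Theorem 1.1]{Pi} proved that the number is finite for every closed symplectic four-manifold, and asked whether a version of this holds in higher dimensions. Borisov and McDuff \cite[Theorem 1.2, Remark 1.3(v)]{McD:toric} proved that, in every dimension, the $n$-dimensional tori fall into finitely many conjugacy classes.

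We show that finiteness fails in the higher dimensional versions of both of Karshon's families.

\begin{Theorem}\label{spheres}
Let $a_1\geq\dots\geq a_n>0$, with $n\geq4$ and $a_3>a_n$. Then the Hamiltonian group of $S^2(a_1)\times\dots\times S^2(a_n)$ has infinitely many conjugacy classes of maximal tori of dimension $n-1$.
\end{Theorem}

Let $X$ be a symplectic toric manifold and $L\to X$ a Hermitian line bundle, to which we lift the action. An invariant connection on $L$ gives a coupling form $\tau$ on the bundle $\pi\colon\P(L\oplus\C)\to X$, with area one on the fibres. For small $\eps>0$ the form $\omega_\eps=\pi^*\omega_X+\eps\tau$ is symplectic and toric. By Moser's method, two connections give symplectomorphic manifolds once $\eps$ is small enough.

\begin{Theorem}\label{bundles}
If $\dim X\geq6$, then for every $L$ and all sufficiently small $\eps>0$ the group $\Ham(\P(L\oplus\C),\omega_\eps)$ has infinitely many conjugacy classes of maximal tori. In particular, this holds for $\widetilde{\CP^n}(l,e)$ when $n\geq4$ and $e/(l-e)$ is sufficiently large.
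\end{Theorem}

These manifolds have dimension at least eight. A different construction reaches the lowest possible dimension.

\begin{Theorem}\label{six}
For every $n\geq3$ there is a symplectic toric manifold of dimension $2n$ whose Hamiltonian group has infinitely many conjugacy classes of maximal tori of dimension $n-1$.
\end{Theorem}

In fact, the results of Pinsonnault and of Borisov and McDuff cover all the dimensions and ranks in which finiteness holds.

\begin{Theorem}\label{range}
Fix $1\leq k\leq n$. Every closed symplectic $2n$-manifold has only finitely many conjugacy classes of $k$-dimensional maximal tori if and only if $n\leq2$ or $k=n$.
\end{Theorem}

\begin{Remark}
For further counts in dimension four, see \cite{KKP1,KKP2,HK}. For toric actions on products of spheres, see \cite{BCT,PT}.
\end{Remark}

\begin{Remark}
Our actions are obtained by cutting and regluing, a method that Tolman \cite{To} used to build non-K\"ahler actions. Karshon and Tolman \cite[\S1]{KT} gave infinite families of Hamiltonian $T$-manifolds that share their local data and are distinguished by their \emph{paintings}. The invariants in our proofs of Theorems \ref{spheres} and \ref{six} are variants of paintings. Goertsches, Konstantis and Zoller \cite{GKZ} twisted an equivariant clutching map to obtain two Hamiltonian $S^2$-bundles over $\CP^3$ with the same GKM graph and different homotopy types. The twist in Theorem \ref{bundles} is of this kind when $\dim X=6$. What we add is that infinitely many twisted actions live on a single symplectic manifold.
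\end{Remark}

We take $S^1=\R/\Z$ and $\iota(X_H)\omega=-dH$. Cohomology is integral unless stated otherwise. Two actions of a torus $T$ are \emph{isomorphic} if there is an equivariant symplectomorphism between them. If their moment images are equal, an isomorphism preserves the moment maps. Multiplying by a fixed toric manifold, with its own torus, keeps non-isomorphic actions non-isomorphic, since we recover the original action over a vertex of the added polytope.

\begin{Lemma}\label{count}
Suppose that $(M,\omega)$ carries infinitely many pairwise non-isomorphic effective Hamiltonian $T$-actions, whose weights at fixed points all lie in one finite set. Then $\Ham(M,\omega)$ has infinitely many conjugacy classes of maximal tori. If $\dim T=n-1$, infinitely many of these classes have dimension $n-1$.
\end{Lemma}

\begin{proof}
Let $G$ be a torus in $\Ham(M,\omega)$ and let $x$ be a fixed point of $G$. The weights of $G$ at $x$ span the dual of its Lie algebra. So a homomorphism $T\to G$ is determined by the pullbacks of these weights, which are the weights of the resulting $T$-action at $x$. Hence only finitely many of the given actions have image in a conjugate of $G$. Each image lies in some maximal torus, and the first claim follows. The second then follows from the theorem of Borisov and McDuff.
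\end{proof}

Now let $T$ act on $M$ with moment map $\Phi$, let $\kappa$ be a component of $\Phi$, and suppose that $[c-\delta,c+\delta]$ consists of regular values of $\kappa$. Put
$$M_-=\{\kappa<c+\delta\},\qquad M_+=\{\kappa>c-\delta\},\qquad W=M_-\cap M_+.$$
Let $\varphi$ be an equivariant symplectomorphism of $W$ that preserves $\Phi$. For $d\geq1$, let $M_d$ be the result of gluing $M_+$ to $M_-$ by identifying $w\in W\subset M_+$ with $\varphi^d(w)\in M_-$. This is a closed Hamiltonian $T$-manifold with the same moment image and weights as $M$. It does not change when we decrease $\delta$.

\begin{Lemma}\label{glue}
If $\varphi$ extends to a symplectomorphism of $M_-$, which need not be equivariant, then every $M_d$ is symplectomorphic to $M$. Such an extension exists, after decreasing $\delta$, if $\varphi$ is the end of a Hamiltonian isotopy of $W$ that preserves $\kappa$.
\end{Lemma}

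\begin{proof}
The $d$-th power of the extension on $M_-$ and the identity on $M_+$ together define a symplectomorphism $M\to M_d$. For the second claim, multiply the generating Hamiltonians by a cutoff function of $\kappa$ that equals $1$ near $c$. They Poisson commute with $\kappa$, so the new flow preserves $\kappa$ and agrees with the old one near $\kappa^{-1}(c)$.
\end{proof}

On $S^2(b)$ we use coordinates $(h,\theta)$, with $|h|\leq b/2$ and area form $\sigma=dh\wedge d\theta$. Let $r_t$ be the rotation $\theta\mapsto\theta+t$, and let $H_\xi$ be the Hamiltonian of mean zero of $\xi\in\mathfrak{so}(3)$. For a smooth map $g\colon P\to\SO(3)$, define $\hat g(p,q)=(p,g(p)q)$ on $P\times S^2(b)$. We recall the identity behind minimal coupling \cite{GLS}:
\begin{equation}\label{coupling}
\hat g^*\sigma=\sigma+d\lambda_g,\qquad\text{where }\lambda_g=H_{g^{-1}dg}(q).
\end{equation}
The one-form $\lambda_g$ vanishes on vectors tangent to $S^2(b)$.

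Consider a product of spheres $S^2(a_i)$, with coordinates $(h_i,\theta_i)$, and one sphere $S^2(b)$, with points $q=(h,\theta)$. Assume that $c_i=(a_i-b)/2$ is positive. The functions $y_i=h_i+h$ generate a torus action. Where $|y_i|<c_i$, the $i$-th coordinate is not at a pole, and
\begin{equation}\label{shear}
dh_i\wedge d\theta_i+dh\wedge d\theta=dy_i\wedge d\theta_i+dh\wedge d(\theta-\theta_i).
\end{equation}

First take $N=S^2(a_1)\times S^2(a_2)\times S^2(b)$. Put $z=y_1+iy_2$ and $\alpha(z)=\frac1{2\pi}\arg z\in\R/\Z$. Let $\Pi$ be the rectangle $\{|y_1|<c_1,\ |y_2|<c_2\}$. By \eqref{shear}, the functions $y_j$, $\theta_j$ and $q'=r_{-\theta_1-\theta_2}q$ identify $z^{-1}(\Pi)$ symplectically with $\Pi\times T^2\times S^2(b)$. The torus acts on the middle factor.

\begin{Lemma}\label{psi}
There is an element $\psi\in\Ham(N)$ that commutes with $T^2$, preserves $z$, and acts on $z^{-1}(\Pi)/T^2=\Pi\times S^2$ by $(z,q')\mapsto(z,G(z)q')$. Here $G\colon\Pi\to\SO(3)$ equals $r_{4\alpha(z)}$ outside a small disc about $0$.
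\end{Lemma}

\begin{proof}
The functions $y_1,y_2,h$ Poisson commute, and $h$ generates a circle action. So the multivalued Hamiltonian $2\alpha(z)h$ has a well defined time-one map $f_0$ on $\{z\neq0\}$. It commutes with $T^2$ and preserves $z$.

Since $\pi_1(\SO(3))=\Z/2$, there is a smooth map $g\colon\Pi\to\SO(3)$ that equals $r_{2\alpha(z)}$ outside a small disc about $0$. Write $\lambda_g=\lambda_1dy_1+\lambda_2dy_2$, and define on $z^{-1}(\Pi)$
$$f(y_j,\theta_j,q')=(y_j,\ \theta_j+\lambda_j,\ g(z)q').$$
Because $\sum dy_j\wedge d\lambda_j=-d\lambda_g$, equation \eqref{coupling} shows that $f$ is symplectic. Outside the disc $f=f_0$. So $f$ extends by $f_0$ to an equivariant symplectomorphism of $N$.

Let $s\in\Ham(N)$ act on each factor by the half-turn $(h,\theta)\mapsto(-h,-\theta)$. It normalizes $T^2$, sends $z$ to $-z$, and acts on $q'$ by the same half-turn. Put $\psi=fsf^{-1}s^{-1}$. This commutes with $T^2$ and preserves $z$. It is Hamiltonian, because $\Ham(N)$ is normal in the symplectomorphism group. It induces $G(z)=g(z)\,s\,g(-z)^{-1}s^{-1}$. Finally, $sr_ts^{-1}=r_{-t}$ and $2\alpha(-z)=2\alpha(z)$ in $\R/\Z$, so $G=r_{4\alpha}$ outside the disc.
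\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
Put $b=a_n$ and $M=S^2(a_1)\times S^2(a_2)\times S^2(a_3)\times S^2(b)$. Let $T=T^3$ act with moment map $y=(y_1,y_2,y_3)$. We construct infinitely many non-isomorphic $T$-actions on $M$ with the same weights. The theorem follows on multiplying by the remaining spheres and applying Lemma \ref{count}.

Take $\kappa=y_3$, $c=0$ and $\delta<c_3$. By \eqref{shear}, $W=N\times(-\delta,\delta)\times S^1$, where the first two circles act on $N$ and the third acts on $S^1$. Reglue by $\varphi=\psi\times\id$. By Lemmas \ref{glue} and \ref{psi}, every $M_d$ is symplectomorphic to $M$. It remains to recover $d$ from the action.

Let $C$ be the closed box $\{|y_i|\leq c_i\}$. In $M$, the map $(y,r_{-\theta_1-\theta_2-\theta_3}q)$ is a homeomorphism $y^{-1}(C)/T\to C\times S^2$. It is continuous even where some $\theta_i$ is undefined, because $q$ is then a pole. So in $M_d$ the space $y^{-1}(C)/T$ is an $S^2$-bundle over $C$, glued from two trivial bundles by $G^d$ along $y_3=0$.

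Over each point of the face $y_i=\pm c_i$ there is exactly one orbit that the $i$-th circle fixes pointwise. It is the south pole of the fibre for the sign $+$, and the north pole for the sign $-$. These orbits form sections $s_\pm$ over the discs $D_\pm=\bigcup_i\{y_i=\pm c_i\}$, which cover $\partial C$.

Consider sections over $\partial C$ that equal $s_+$ over $D_+$ and avoid $s_-$ over $D_-$. Any two are homotopic, since a punctured sphere is contractible. They therefore determine a class in $H_2(y^{-1}(C)/T)\cong\Z$, whose absolute value is an isomorphism invariant of $M_d$.

The south poles of the two halves fit together to form one such section. Along it, the vertical tangent bundle is glued from two trivial bundles by a loop of $4d$ full rotations, so it has Euler number $\pm4d$. The $S^2$-bundle over $C$ is trivial, so this Euler number is twice the class of the section. The invariant is thus $2d$.
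\end{proof}

We now fix the data for Theorem \ref{bundles}. None of the choices will depend on $\eps$. Let $\dim X=2m$ and $r=\min(m,4)$. Choose an equivariant Darboux ball $B\subset\C^m$ about a fixed point $x_0\in X$, and a connection on $L$ that is trivial over $B$. Split $\C^m=\C^{m-r+1}\oplus\C^{r-1}$ into $r$ \emph{blocks}, the first being $\C^{m-r+1}$ and the others lines. Let $T=T^r$ be the subtorus that acts by a scalar on each block.

Let $F\subset X$ be the toric submanifold that meets $B$ in the subspace $\C^r$ spanned by the first coordinate line of each block. The action of $T$ on $F$ is toric. Write $\partial F$ for the union of the toric divisors of $F$. The $j$-th divisor is fixed by a circle $K_j\subset T$. Let $X_j$ be the component of $X^{K_j}$ that contains it, and put $X'=\bigcup X_j$. At every point of $X'\cap B$, some block vanishes. If $r=3$, then $F=X$ and $X'=\partial F$.

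Choose a circle $S\subset T$, different from all the $K_j$, with positive weights on $\C^m$. Lift the $T$-action to $L$ so that $S$ acts trivially on $L_{x_0}$ and each $K_j$ acts nontrivially on $L|_{X_j}$. This is possible because the lifts with the first property form an affine lattice, and the second property excludes finitely many affine sublattices of lower rank. Let $T$ act trivially on the summand $\C$ of $V=L\oplus\C$. Over $B$, it then acts on the fibre $\C^2$ by a diagonal representation $\chi$ that is trivial on $S$.

Let $Y\subset B$ be a small ellipsoid that is a level set of the moment map of $S$. Let $Y'\subset Y$ be the set where some block vanishes, and let $\Delta$ be the $(r-1)$-simplex $Y\cap\R^r_{\geq0}$.

\begin{Lemma}\label{g}
There are an integer $\nu\neq0$ and a smooth map $g\colon Y\to\SU(2)$, with $g(tz)=\chi(t)g(z)\chi(t)^{-1}$ for $t\in T$, such that:
\begin{enumerate}
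\item if $r=3$, then $g$ is diagonal on $Y'$ and has winding number $\nu$ along $\partial\Delta$;
\item if $r=4$, then $g=1$ on $Y'$ and $g\colon(\Delta,\partial\Delta)\to(\SU(2),1)$ has degree $\nu$;
\item $g$ is homotopic to the constant map $1$ through smooth $S$-invariant maps.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $r=3$, take a smooth map $\Delta\to\SU(2)$ that is diagonal near $\partial\Delta$, with winding number one, and extend it equivariantly. Near $Y'$ we choose it to be a smooth function of the $|z_i|^2$.

Let $r=4$, and let $\mathcal G_j$ be the group of maps $S^{2j+1}\to\SU(2)$ that are equivariant for the first circle of $T$. This circle acts by scalars on the sphere and by conjugation through $\chi$ on $\SU(2)$. An equivariant map on $Y$ that equals $1$ near $Y'$ is the same as a compactly supported map from the interior of $\Delta$ to $\mathcal G_{m-4}$. Restriction $\mathcal G_j\to\mathcal G_{j-1}$ is a fibration with fibre $\Omega^{2j}S^3$, and $\pi_2(\Omega^{2j}S^3)=\pi_{2j+2}(S^3)$ is finite. So the image of $\pi_3(\mathcal G_{m-4})$ in $\pi_3(\mathcal G_0)=\pi_3(\SU(2))$ has finite index. This gives (2).

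In both cases $g$ descends to the weighted projective space $Y/S$. The group $[Y/S,\SU(2)]$ is finite, since $H^3(Y/S;\Q)=0$ and $\pi_i(S^3)$ is finite for $i\neq3$. Replacing $g$ by a power, we obtain (3).
\end{proof}

Let $M=(\P(V),\omega_\eps)$, and let $\kappa$ be the moment map of $S$ on $M$. Over $B$ the form is the product form $\omega_X+\eps\sigma$, with $\sigma$ of area one, and $S$ acts only on $B$. The moment map of $S$ on $X$ attains its minimum only at $x_0$. So, for all small $\eps$, we can take $W$ to be the product of $S^2$ with a fixed thin shell around $Y$. Extend $g$, and the homotopy $g_s$ from $g_0=1$ to $g_1=g$, to be constant along rays. Let $V_d\to X$ be the equivariant vector bundle obtained by regluing $V$ along $Y$ by $g^d$.

\begin{Lemma}\label{moser}
For every sufficiently small $\eps$ there is a $\varphi$ such that, for all $d$, the manifold $M_d$ is symplectomorphic to $M$ and equivariantly diffeomorphic to $\P(V_d)$.
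\end{Lemma}

\begin{proof}
Put $\lambda_s=\lambda_{g_s}$. By \eqref{coupling}, $\hat g_s^*\omega_\eps=\omega_\eps+\eps\,d\lambda_s$. For $s,t\in[0,1]$ the forms $\sigma+t\,d\lambda_s$ restrict to $\sigma$ on the fibres. By compactness, for small $\eps$ all the forms $\omega_\eps+t\eps\,d\lambda_s$ are nondegenerate on $\overline W$.

Each $\lambda_s$ is $S$-invariant and vanishes on the generator of $S$. Hence $\kappa$ is a moment map for all these forms, and the Moser vector fields defined by the primitives $\eps\lambda_s$ are tangent to the levels of $\kappa$. For each $s$, they integrate in $t$ to a diffeomorphism $m_s$ of $W$ with $m_s^*\hat g_s^*\omega_\eps=\omega_\eps$.

So $\hat g_s\circ m_s$ is a symplectic isotopy that starts at the identity and preserves $\kappa$. It is Hamiltonian because $H^1(W;\R)=0$. Let $\varphi=\hat g\circ m_1$. As $\lambda_1$ is $T$-invariant, $\varphi$ is equivariant, and it is isotopic to $\hat g$ through equivariant maps that preserve $\kappa$. Also $\Phi\circ\varphi-\Phi$ is constant, and it vanishes because $\Phi(W)$ is bounded. The first claim follows from Lemma \ref{glue}. The second holds because the gluing maps $\varphi^d$ and $\hat g^d$ are isotopic in this way.
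\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
By Lemmas \ref{count} and \ref{moser}, it is enough to show that the spaces $P=\P(V_d)$ represent infinitely many equivariant homeomorphism types. For each union $A\subset P$ of components of the fixed sets of the circles $K_j$, consider the finitely generated group
$$Q(A)=\begin{cases}
\operatorname{coker}\bigl(H^2_T(P)\to H^2_T(A)\bigr)&\text{if }r=3,\\[2pt]
\operatorname{coker}\bigl(H^2_T(P,A)\otimes H^2_T(P)\xrightarrow{\ \cup\ }H^4_T(P,A)\bigr)&\text{if }r=4.
\end{cases}$$
There are finitely many such sets $A$, so the largest order of a torsion element in these groups is a finite invariant of $P$. We show that it is at least $d$.

Since $g$ is diagonal on $X'\cap Y$, the section $\P(0\oplus\C)$ is well defined over $X'$. Let $A$ be its image. It is a union of the allowed kind, because $K_j$ acts nontrivially on $L|_{X_j}$. Let $\ell$ be the tautological line bundle on $P$, and let $v\in H^2_T(P)$ be its equivariant first Chern class. By the Leray--Hirsch theorem, $H_T^*(P)$ is free over $H_T^*(X)$ with basis $1,v$.

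We use standard facts about the toric manifold $F$. Its odd equivariant cohomology vanishes, and $H^*_T(F)\to H_T^*(\partial F)$ is injective. Moreover, $T$ acts freely off $\partial F$, so $H^*_T(F,\partial F)=H^*(F/T,\partial F/T)$. This is $\Z$ in degree $r$ and zero in other degrees.

Let $r=3$. Then $H^2_T(X')/H^2_T(X)\cong H^3_T(X,X')\cong\Z$ is generated by the pullback of a generator of $H^2(X'/T)=H^2(S^2)$. By Lemma \ref{g}(1), $\ell|_A$ is the pullback of a line bundle of degree $\pm d\nu$ on this sphere. Hence $Q(A)\cong\Z/d\nu$.

Let $r=4$. Over $X'$ the bundle $V_d$ has the nowhere zero invariant section $(0,1)$. Let $e_d\in H^4_T(X,X')$ be the corresponding relative Euler class. We can also obtain $V_d$ by regluing by $g$ along $d$ concentric ellipsoids. The section then extends over $X$ with zeros only near these ellipsoids, and each contributes $e_1$. Thus $e_d=d\,e_1$. By Lemma \ref{g}(2), $e_1$ restricts to $\pm\nu\in H^4_T(F,\partial F)=\Z$.

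Put $\gamma=\pi^*e_1\in H^4_T(P,A)$. The section trivializes $\ell|_A$, and so lifts $v$ to $\tilde v\in H^2_T(P,A)$. With $w=c_1(\ell^\perp)$, the splitting $\pi^*V_d=\ell\oplus\ell^\perp$ gives
$$\tilde v\,w=\pi^*e_d=d\gamma.$$
So $d\gamma=0$ in $Q(A)$. We claim that $\gamma$ has order exactly $d$ there.

Restrict everything to $(P_F,A_F)$, where $P_F=\pi^{-1}(F)$ and $A_F\cong\partial F$ is the part of $A$ over $\partial F$. The coboundary $H^3_T(\partial F)\to H^4_T(F,\partial F)$ is an isomorphism, and the coboundary $H^3_T(A_F)\to H^4_T(P_F,A_F)$ is injective. Hence $\gamma$ has infinite order in $H^4_T(P_F,A_F)$ and maps to zero in $H^4_T(P_F)$. Next, $H^1_T(\partial F)=0$, so $H^2_T(P_F,A_F)$ is the kernel of $H^2_T(P_F)\to H^2_T(\partial F)$. It is therefore generated by $\tilde v$. Also $H^2_T(P_F)=\Z w\oplus\pi^*H^2_T(F)$. So if $j\gamma=0$ in $Q(A)$, then on $(P_F,A_F)$
$$j\gamma=\tilde v\,(kw+\pi^*x)=kd\gamma+\tilde v\,\pi^*x$$
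for some $k\in\Z$ and $x\in H^2_T(F)$. Mapping to $H^4_T(P_F)$ gives $v\,\pi^*x=0$, so $x=0$. Hence $j=kd$, which proves the claim.

The statement about $\widetilde{\CP^n}(l,e)$ is the case $X=\CP^{n-1}$, $L=\mathcal O(1)$, after rescaling the form.
\end{proof}

For Theorem \ref{six} we need a four-manifold on which a circle action and a toric action are compatible near a sphere.

\begin{Lemma}\label{Z}
There are a closed symplectic four-manifold $Z$, a Hamiltonian circle action on $Z$ with moment map $y$, and an invariant symplectic sphere $\Sigma\subset Z$, such that:
\begin{enumerate}
\item $y(\Sigma)=[4,5]$, and the poles of $\Sigma$ have weights $(1,-1)$;
\item apart from these poles, each level $y^{-1}(t)$ with $t\in[4,5]$ contains exactly two non-free orbits, with stabilizers $\Z/2$ and $\Z/3$;
\item $Z$ has a toric action for which $\Sigma$ is a toric divisor, and near $\Sigma$ the given circle acts as a subcircle of this torus.
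\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z_0$ be the toric manifold whose polygon, in coordinates $(x,y)$, has vertices
$$(0,0),\quad(20,0),\quad(21,1),\quad(22,3),\quad(64,129),\quad(0,1).$$
The primitive edge directions are $(1,0)$, $(1,1)$, $(1,2)$, $(1,3)$, $(-1,-2)$, $(0,-1)$, so the polygon is Delzant. For the circle generated by $y$, each level with $3<y<129$ has two non-free orbits, with stabilizers $\Z/2$ and $\Z/3$.

The preimage of $(6,19)\times[0,11)$ is the product of an annulus of area $13$ and a disc of area $11$, and the circle rotates the disc. So it contains a closed ball $B$ of capacity $10$, with standard moment map $(u_1,u_2)$, on which $y=u_2$. Perform the two toric blow-ups inside $B$ given by $u_1+u_2\geq5$ and $u_1+2u_2\geq9$, and call the result $Z$. Let $\Sigma$ be the preimage of the new edge from $(1,4)$ to $(0,5)$. Properties (1) and (2) can be read from the edge directions.

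The two edges at $(64,129)$ have lattice lengths $64$ and $42$, so a ball of capacity $10$ embeds torically at this vertex. McDuff \cite{McD:isotopy} proved that the space of symplectic embeddings of a given closed ball into a rational symplectic four-manifold is connected. So a Hamiltonian diffeomorphism of $Z_0$ carries one embedding to the other. Conjugating by it, we obtain a toric action on $Z_0$ that is standard on $B$. This action passes to $Z$ and gives (3).
\end{proof}

The reduced spaces of $Z$ are spheres. Near a fixed point with weights $(1,-1)$, the functions $|z_1|^2-|z_2|^2$ and $z_1z_2$ identify the orbit space with $\R\times\C$. So $y^{-1}([4,5])/S^1$ is homeomorphic to $[4,5]\times S^2$. Removing the orbits with stabilizer $\Z/2$ or $\Z/3$ leaves a space $E$ homeomorphic to $[4,5]\times\C^*$. The sphere $\Sigma$ projects to an arc in $E$.

\begin{Lemma}\label{twist}
There is an equivariant symplectomorphism $f$ of $Z$, preserving $y$ and fixing the poles of $\Sigma$, such that:
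\begin{enumerate}
\item the arcs $\Sigma/S^1$ and $f^d(\Sigma)/S^1$ form a loop in the class $\pm d\in H_1(E)\cong\Z$;
\item for any open disc $D$ with an area form and any $o\in D$, there is a symplectomorphism of $Z\times D$ that equals $f\times\id$ outside a compact set and equals the identity near $\Sigma\times\{o\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The level $Y=y^{-1}(9/2)$ is the union of two invariant solid tori about its exceptional orbits. So the circle action on $Y$ extends to a $T^2$-action, in which the second circle rotates $Y/S^1$ once about the two orbifold points. The restriction of the symplectic form to $Y$ and its $T^2$-average come from area forms on $Y/S^1$ of equal total area. By Moser's method we may assume that they are equal. By the equivariant coisotropic neighbourhood theorem, the second circle then acts symplectically on a thin slab $y^{-1}(I)\cong Y\times I$ around $Y$, preserving $y$. It has a Hamiltonian $\Psi$, since $H^1(Y/S^1;\R)=0$.

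Let $\beta$ be a function on $I$ that equals $0$ near the lower end and $1$ near the upper end. The time-one map of $\beta(y)\Psi$ is the identity near both ends of the slab. Extend it by the identity to obtain $f$. It rotates the reduced sphere at level $t$ by $\beta(t)$ turns, which gives (1).

Any path $\eta(t)$ in the slab with $y(\eta(t))=t$ defines a map $(\theta,t)\mapsto\theta\cdot\eta(t)$. This map pulls the symplectic form back to $dt\wedge d\theta$, so it is a symplectic immersion, even if $\eta$ meets exceptional orbits. Inside the slab, $\Sigma$ and $f(\Sigma)$ arise in this way from two paths that agree near their ends. The quotient of $\pi_1(Y)$ by the class of a free orbit is the orbifold fundamental group of a sphere with cone points of orders $2$ and $3$, which is trivial. So, after we move the second path along orbits, the two paths are homotopic relative to neighbourhoods of their ends. We obtain a path of symplectic immersions of $\Sigma$ into $Z$, from the inclusion to an embedding onto $f(\Sigma)$.

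View these as immersions into $Z\times\{o\}\subset Z\times D$. Since $2+2+1<6$, a $C^1$-small perturbation, fixed at the two ends, turns them into a path of embeddings. These are still symplectic. Now the symplectomorphism group of $S^2$ is connected. So is the automorphism group of a symplectic vector bundle of rank four over $S^2$, since $\pi_2(\operatorname{Sp}(4,\R))=0$. By the parametrized symplectic neighbourhood theorem \cite{MS}, the inclusion and $f\times\id$ are therefore isotopic as symplectic embeddings of a small tubular neighbourhood of $\Sigma\times\{o\}$. This neighbourhood is simply connected, so the isotopy extends to a compactly supported Hamiltonian isotopy of $Z\times D$. Composing $f\times\id$ with the inverse of its end gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
It suffices to treat $n=3$, as we may then multiply by spheres. Let $h$ be the height function on $S^2(1)$. Let $u\geq0$ be the moment map, vanishing on $\Sigma$, of the circle that fixes $\Sigma$ in the toric action of Lemma \ref{Z}(3). Blow up $Z\times S^2(1)$ along the two spheres $\Sigma\times\{\text{pole}\}$, by symplectic cutting \cite{Le} at
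$$u+\tfrac12-|h|=\eps.$$
For small $\eps$ the result $M$ is toric. By Lemma \ref{Z}(3) it also carries the action of $T=T^2$ with moment map $\Phi=(y,h)$.

Take $\kappa=h$, $c=0$, $\delta=1/4$ and $\varphi=f\times\id$. Apply Lemma \ref{twist}(2) to $D=\{h<-\delta\}$, with $o$ the south pole. Choose $\eps$ so small that the blow-up at $o$ takes place where the resulting map is the identity. Then $\varphi$ extends to $M_-$, and every $M_d$ is symplectomorphic to $M$ by Lemma \ref{glue}.

Let $R=[4,5]\times[-\frac12+\eps,\frac12-\eps]$. Over $R$, the cut only collapses the orbits of the second circle in $\Sigma\times\{|h|=\frac12-\eps\}$, and this does not change the orbit space. Remove from $\Phi^{-1}(R)/T\subset M_d/T$ the orbits whose stabilizer is finite and nontrivial. What remains consists of two copies of the product of $E$ with an interval, glued by $f^d$. Its first homology is $\Z$.

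Over each point of $\partial R$ there is exactly one orbit with a stabilizer of positive dimension. Over the sides $y=4$ and $y=5$ it comes from a pole of $\Sigma$, and over the other two sides it comes from $\Sigma$. These orbits form a loop, whose class is $\pm d$ by Lemma \ref{twist}(1). The description of this loop uses only the action and the moment map. Hence the $M_d$ are pairwise non-isomorphic, and Lemma \ref{count} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Finiteness for $n=2$ is Pinsonnault's theorem, and for $k=n$ it is the theorem of Borisov and McDuff. Theorem \ref{six} treats $n\geq3$ and $k=n-1$. So let $p=n-k\geq2$.

Give the torus $T^{2p}$ the form $\sum dx_j\wedge dy_j$, and regard $S^2(2)$ as the unit sphere in $\R^3$ with a rescaled area form. Let $f\colon T^2\to S^2$ be a smooth map of degree $d\geq1$. On $T^{2p}\times S^2(2)$ consider
$$H(x,y,q)=f(x_1,x_2)\cdot q.$$
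Its flow fixes $x$, rotates $q$ about $f(x_1,x_2)$ with period one, and moves $y_j$ with velocity $(\partial f/\partial x_j)\cdot q$. The mean of $q$ over a period is a multiple of $f$, which is orthogonal to $\partial f/\partial x_j$. So $H$ generates a circle action. Its fixed set consists of the two copies $\{q=\pm f\}$ of $T^{2p}$. The Euler classes of their normal bundles are $2d$ times a primitive class.

Multiply by the standard action on $(S^2)^{k-1}$. We obtain $k$-dimensional tori in the Hamiltonian group of $T^{2p}\times(S^2)^k$, with a form that does not depend on $d$. They are pairwise non-conjugate, since the first Chern class of the normal bundle of each fixed component has divisibility $2d$. A torus that contains one of them acts in a Hamiltonian way on each of its fixed components. That action is trivial, because the component is aspherical. So the larger torus acts faithfully on a normal space $\C^k$, and has dimension at most $k$. Thus our tori are maximal.
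\end{proof}

\begin{Remark}
We have not determined the count for all members of the two families. The condition $a_3>a_n$ in Theorem \ref{spheres} is exactly what makes the box $C$ three dimensional, and we do not know whether the number of classes is finite when it fails. This leaves open $(S^2)^3$ and the products of spheres of equal area. Likewise, Theorem \ref{bundles} says nothing about $\widetilde{\CP^3}(l,e)$, and it gives no explicit bound on $e/(l-e)$ for $n\geq4$.
\end{Remark}

\begin{thebibliography}{KKP2}

\bibitem[BCT]{BCT} C. Boyer, D. Calderbank and C. T{\o}nnesen-Friedman, \emph{The K\"ahler geometry of Bott manifolds}, arXiv:1801.09641.

\bibitem[GKZ]{GKZ} O. Goertsches, P. Konstantis and L. Zoller, \emph{GKM manifolds are not rigid}, Algebr. Geom. Topol. \textbf{22} (2022), 3511--3532.

\bibitem[GLS]{GLS} V. Guillemin, E. Lerman and S. Sternberg, \emph{Symplectic fibrations and multiplicity diagrams}, Cambridge University Press, 1996.

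\bibitem[HK]{HK} T. Holm and L. Kessler, \emph{Circle actions on symplectic four-manifolds}, arXiv:1507.05972.

\bibitem[Ka]{Ka} Y. Karshon, \emph{Maximal tori in the symplectomorphism groups of Hirzebruch surfaces}, Math. Res. Lett. \textbf{10} (2003), 125--132.

\bibitem[KKP1]{KKP1} Y. Karshon, L. Kessler and M. Pinsonnault, \emph{A compact symplectic four-manifold admits only finitely many inequivalent toric actions}, J. Symplectic Geom. \textbf{5} (2007), 139--166.

\bibitem[KKP2]{KKP2} Y. Karshon, L. Kessler and M. Pinsonnault, \emph{Counting toric actions on symplectic four-manifolds}, arXiv:1409.6061.

\bibitem[KT]{KT} Y. Karshon and S. Tolman, \emph{Classification of Hamiltonian torus actions with two-dimensional quotients}, Geom. Topol. \textbf{18} (2014), 669--716.

\bibitem[Le]{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem[Mc1]{McD:isotopy} D. McDuff, \emph{From symplectic deformation to isotopy}, Topics in symplectic $4$-manifolds (Irvine, 1996), International Press, 1998, 85--99.

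\bibitem[Mc2]{McD:toric} D. McDuff, \emph{The topology of toric symplectic manifolds}, Geom. Topol. \textbf{15} (2011), 145--190.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, third edition, Oxford University Press, 2017.

\bibitem[PT]{PT} M. Pabiniak and S. Tolman, \emph{Symplectic cohomological rigidity via toric degenerations}, arXiv:2002.12434.

\bibitem[Pi]{Pi} M. Pinsonnault, \emph{Maximal compact tori in the Hamiltonian group of $4$-dimensional symplectic manifolds}, J. Mod. Dyn. \textbf{2} (2008), 431--455.

\bibitem[To]{To} S. Tolman, \emph{Examples of non-K\"ahler Hamiltonian torus actions}, Invent. Math. \textbf{131} (1998), 299--310.

\end{thebibliography}

\end{document}
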